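\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\bD}{{\bf D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bu}{\bar u}
\newcommand{\bp}{\bar p}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{theo*}{Theorem}
\numberwithin{equation}{section}

\title[The edge problem for compactons]{The edge problem for the Rosenau-Hyman compacton equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

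\begin{document}
\maketitle

\begin{abstract}
The $K(m,n)$ equations of Rosenau and Hyman are KdV-type equations whose dispersion vanishes with the solution. They are known for their compactly supported travelling waves, the compactons, but it has remained unclear whether the Cauchy problem can be solved for nonnegative data close to such a wave. We show that it cannot, for a range of exponents that contains $K(2,3)$, $K(3,2)$ and $K(n,n)$ for every $n>1$. For a generic smooth perturbation of a compacton, supported away from the edges and as small as one likes, there is no nonnegative weak solution in the energy class, on any time interval. The obstruction comes from the trailing edge. We prove that the free boundary problem for a leading edge of compacton type is locally well posed, with no smallness or compatibility condition. Both results use a Lagrangian formulation in which the dispersion becomes a time independent operator with regular singularities. This idea is adapted from the work of Lannes and M\'etivier on the shoreline problem.
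\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

The simplest models of waves with nonlinear dispersion are the $K(m,n)$ equations of Rosenau and Hyman \cite{RH93},
\begin{equation}\label{K}
\D_t u+\D_x(u^m)+\D_x^3(u^n)=0,\qquad m,n>1 .
\end{equation}
The dispersion coefficient $nu^{n-1}$ vanishes with $u$, and the solitary waves have compact support. For $K(2,2)$ they are
$$
u(t,x)=\frac{4c}{3}\cos^2\Big(\frac{x-ct}{4}\Big)\quad\mbox{for }|x-ct|\le 2\pi,\qquad u=0\quad\mbox{elsewhere}.
$$
In general, a \emph{compacton} moves to the right with a speed $c>0$ and vanishes like the power $2/(n-1)$ of the distance to each of its two edges. We call the right edge \emph{leading} and the left edge \emph{trailing}. We refer to \cite{RZ18} for a survey, and to \cite{Hym26,Vil26} for recent work on these and related equations.

For data bounded from below by a positive constant, \eqref{K} belongs to the local theory of quasilinear KdV equations (see for instance \cite{CKS92,AAW19}). Much less is known when the data vanish. Solutions that are smooth enough across their zeros keep their support and their sign \cite{AW10}, so they cannot describe a moving compacton, and they may lose their regularity in finite time \cite{ZR18}. Evidence of ill-posedness was given in \cite{ASWY12}, and Jeong and Oh \cite{JO23} proved nonexistence and norm inflation in Sobolev spaces of high regularity. These spaces do not contain the compactons, and nonexistence in them leaves room for rougher solutions. The closest positive result is due to Germain, Harrop-Griffiths and Marzuola \cite{GHM19}. For a Hamiltonian variant of \eqref{K}, they prove existence and uniqueness when the data vanish so fast that bicharacteristics need an infinite time to reach the ends of the support. The support then stays fixed, and compactons are again excluded.

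To our knowledge, the following basic question has therefore remained open: \emph{does a nonnegative datum close to a compacton give rise to a nonnegative solution, at least for a short time and at least in a weak sense?} This is a free boundary problem for a dispersive equation that degenerates at the boundary.

Lannes and M\'etivier \cite{LM18} solved a problem of this kind for the Green-Naghdi equations at a shoreline. They fix the boundary by a Lagrangian mapping, and choose an unknown for which the leading space derivatives have time independent coefficients. Tangential derivatives are then estimated by the energy method. The remaining regularity comes from Hardy inequalities and from an ODE with a regular singularity. We show that \eqref{K} has the same structure. Since the ODE is now of odd order, its indicial roots distinguish between the two edges: a smooth edge imposes the right number of conditions in front, and one too many at the rear.

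\medbreak

The precise results are Theorems \ref{theofront} and \ref{theomain}. They can be summarized as follows.

\begin{theo*}
Consider $K(2,3)$, $K(3,2)$, or $K(n,n)$ with any real $n>1$.

{\bf i.} For smooth data with a leading edge of compacton type and a positive state behind it, the free boundary problem is locally well posed.

{\bf ii.} For a generic smooth perturbation of a compacton, supported away from the edges, there is no nonnegative weak solution on any time interval.
\end{theo*}

The mechanism behind {\bf ii} is simple to describe. Short waves travel to the left, and they reach the trailing edge in a time that tends to zero with their wavelength. They cross it and leave an oscillating deposit in the region vacated by the compacton, where a nonnegative solution has no room to oscillate. This is consistent with the small ripples of both signs seen in computations since \cite{RH93}.

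Several other ideas are borrowed. Lagrangian maps were applied to $K(m,n)$ in \cite{Ros96}, and Lagrangian coordinates are used in \cite{GHM19}. We use the relative energy method \cite{Daf79}, and the multiplier of Kato \cite{Kat83} in the way it is used for boundary observability in \cite{Rosier}. Proving ill-posedness by testing against approximate high frequency solutions is also the principle of \cite{JO23}. There the contradiction is with the regularity of the solution; here it is with its sign.

\subsection{Outline of the paper}

The Lagrangian formulation is derived in Section \ref{sreform}, and the results are stated in Section \ref{smain}.

Sections \ref{shardy} and \ref{sfront} deal with the leading edge. In the first one, Hardy inequalities are used to show that the Lagrangian dispersion operator is maximal accretive and gains one derivative. In the second, time differentiation and an iterative scheme give Theorem \ref{theofront}.

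The last three sections prove Theorem \ref{theomain} and do not depend on the previous two. In Section \ref{srel} we compare any nonnegative weak solution with a Taylor polynomial in time. In Section \ref{sode} we construct modes of the dual problem, and show that those of high frequency connect the trailing edge to the interior with at most a polynomial loss. In Section \ref{send} we test the equation against two of these modes and obtain a contradiction.

\section{Reformulation of the problem}\label{sreform}

\subsection{Edges and compactons}

Throughout the paper,
$$
k=\frac2{n-1},\qquad \kappa=k+1,\qquad \ell=k(m-1).
$$
Where $u>0$ we write $u=f^k$, so that $u^n=f^{k+2}$ and $u^{m-1}=f^\ell$. Then \eqref{K} is the continuity equation $\D_tu+\D_x(uv)=0$, with velocity
\begin{equation}\label{vel}
v=v[u]=u^{m-1}+\frac{\D_x^2(u^n)}{u}=f^\ell+(k+2)\big(\kappa(\D_xf)^2+f\D_x^2f\big).
\end{equation}
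The compacton of speed $c>0$ is $U(x-ct)$. Here $U=F^k$ on an interval $I=(-L,L)$ and $U=0$ outside, where $F$ is the even solution of
$$
F'^2=\frac{2n}{(k+2)^2}\Big(\frac{c}{n+1}-\frac{F^\ell}{m+n}\Big)
$$
that is positive and nonconstant on $I$ and has simple zeros at $\pm L$. It satisfies $v[U]=c$. With $d(x)=\operatorname{dist}(x,\{\pm L\})$, we have
\begin{equation}\label{Uedge}
U^m+(U^n)''=cU\ \mbox{ on }\RR,\qquad U\approx d^k\ \mbox{ and }\ |U'|\lesssim d^{k-1}\ \mbox{ on }I.
\end{equation}

\subsection{The Lagrangian mapping}

Suppose that $f$ is smooth up to an edge $x=X(t)$, where it has a simple zero. The equation reads $k(\D_tf+v\D_xf)+f\D_xv=0$, so the edge moves with the flow:
\begin{equation}\label{speed}
X'(t)=v(t,X(t))=\kappa(k+2)\,(\D_xf)^2(t,X(t))>0 .
\end{equation}
Let $\Phi(t,y)$ solve $\D_t\Phi=v(t,\Phi)$, $\Phi(0,y)=y$. Put $\eta=\D_y\Phi$ and $h=f(0,\cdot)$. Conservation of mass gives
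\begin{equation}\label{lag}
u(t,\Phi)=h^k/\eta,\qquad \D_t\eta=\D_y\big(v(t,\Phi)\big).
\end{equation}

\subsection{The equation in the variable $q$}

Let $s$ be the mass variable, $ds=h^kdy$. Since $\D_x=u\D_s$, we have
$$
\frac{\D_x^2(u^n)}{u}=\D_s\big(u\,\D_s u^n\big)=\frac n{n+1}\,\D_s^2(u^{n+1}).
$$
This is linear in $u^{n+1}$. We therefore take as unknown
$$
q=\eta^{-(n+1)},\qquad\mbox{so that}\quad u^{n+1}(t,\Phi)=h^{2\kappa}q .
$$
As in \cite{LM18}, let $D_\alpha=h\D_y+\alpha h'=h^{1-\alpha}\D_y(h^\alpha\,\cdot)$. Then
\begin{equation}\label{vlag}
v(t,\Phi)=\frac{n}{n+1}\big(D_\kappa D_{2\kappa}q+h^\ell G(q)\big),\qquad G(q)=\frac{n+1}{n}\,q^{\frac{m-1}{n+1}},
\end{equation}
and \eqref{lag} becomes
\begin{equation}\label{eqq}
a(q)\D_tq+\bD q+\D_y\big(h^\ell G(q)\big)=0,\qquad q_{|t=0}=1,
\end{equation}
where $a(q)=\frac1nq^{-\frac{n+2}{n+1}}$ and $\bD=\D_yD_\kappa D_{2\kappa}$. The operator $\bD$ is linear and independent of time.

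\begin{rem}\label{remind}
\textup{With $Q=h^{2\kappa}q$ one has $\bD q=h^k\D_s^3Q$. The indicial roots of $\bD$ at an edge $s=0$ are thus $0,-\kappa,-2\kappa$, corresponding to $Q=s^2,s,1$. Asking $q$ to be smooth amounts to imposing $Q=\D_sQ=0$. But the Airy equation takes two conditions at a right endpoint and only one at a left endpoint. This count is only a guide, and the proofs do not rely on it.}
\end{rem}

\section{Main results}\label{smain}

\subsection{Notations}

We write $\RR_-=(-\infty,0)$ and $H^\infty=\bigcap_jH^j(\RR_-)$. The notation $\alpha\lesssim\beta$ means $\alpha\le C\beta$, and $\alpha\approx\beta$ means $\alpha\lesssim\beta\lesssim\alpha$. A function of $t$ is \emph{flat} if all its derivatives vanish at $t=0$.

\subsection{The leading edge}

Fix a constant $h_\infty>0$.

\begin{defi}
A \emph{front profile} is a function $h\in h_\infty+H^\infty$ with $h>0$ on $\RR_-$, $h(0)=0$ and $h'(0)<0$. A \emph{front solution} on $[0,T]$ is a distributional solution of \eqref{K} of the form
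$$
u(t,x)=f\big(t,x-X(t)\big)^k\ \mbox{ for }x<X(t),\qquad u(t,x)=0\ \mbox{ for }x\ge X(t),
$$
where $X$ is smooth, $f-h_\infty\in C^\infty([0,T];H^\infty)$, and each $f(t,\cdot)$ is a front profile.
\end{defi}

\begin{theo}\label{theofront}
Let $n>1$ and assume that $\ell=2(m-1)/(n-1)$ is a positive integer. For every front profile $h$, there exist $T>0$ and a unique front solution on $[0,T]$ with $X(0)=0$ and $f(0,\cdot)=h$. Its edge moves according to \eqref{speed}. The time $T$ is locally uniform in $h$, and $(X,f)$ depends continuously on $h$.
\end{theo}

The datum may, for instance, coincide with a translated compacton everywhere to the right of an arbitrarily small neighborhood of the trailing edge.

\subsection{Perturbations of a compacton}

\begin{defi}\label{defweak}
A \emph{nonnegative weak solution} on $[0,T]$ with datum $u_0$ is a function $u\ge0$ that solves \eqref{K} in the sense of distributions and satisfies:

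{\bf i.} $u\in L^\infty(0,T;L^1(\RR))$ and $u^n\in L^2(0,T;H^1_{loc}(\RR))$;

{\bf ii.} $u$ is weakly continuous from $[0,T]$ to $L^{n+1}(\RR)$, with $u(0)=u_0$;

{\bf iii.} $\int u(t)^{n+1}\le\int u_0^{n+1}$ for all $t\in[0,T]$.
\end{defi}

These are the natural bounds for \eqref{K}: $\int u$ and $\int u^{n+1}$ are formally conserved, and the $H^1_{loc}$ bound is Kato's local smoothing. Nothing is assumed on the support of $u$ or on its behavior near its zeros.

Let $K\subset I$ be a compact interval with nonempty interior, and set
$$
\cG=\Big\{g\in C^\infty(\RR)\ :\ \operatorname{supp}g\subset K,\ \int g=0,\ U+g>0\mbox{ on }K\Big\}.
$$
With the $C^\infty$ topology, $\cG$ is an open subset of a Fr\'echet space, hence a Baire space. Let $\cS_T$ be the set of $g\in\cG$ such that $U+g$ is the datum of a nonnegative weak solution on $[0,T]$.

\begin{theo}\label{theomain}
Let $n>1$, $\frac{n+1}2\le m\le n+1$ and $c>0$. For every $T>0$, the set $\cS_T$ is nowhere dense in $\cG$. Consequently, for all $g$ in a dense $G_\delta$ subset of $\cG$, there is no nonnegative weak solution with datum $U+g$ on any time interval.
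\end{theo}

\begin{rem}
\textup{Both theorems apply to $K(n,n)$ for all $n>1$ (where $\ell=2$), to $K(2,3)$ (where $\ell=1$) and to $K(3,2)$ (where $\ell=4$). This includes the four equations considered in \cite{RH93}.}
\end{rem}

\begin{rem}
\textup{A compactly supported solution $u=f^k$, with $f$ smooth up to two simple zeros, satisfies Definition \ref{defweak}. The analogue of Theorem \ref{theofront} with two edges is therefore false. On the other hand $0\in\cS_T$, and Proposition \ref{proprel} shows that the compacton is the only nonnegative weak solution with datum $U$.}
\end{rem}

\begin{rem}
\textup{However $u^m$ and $u^n$ are extended to $u<0$, a solution in the energy class that starts from one of these generic data must take negative values at arbitrarily small times. We do not discuss the existence of such sign changing solutions.}
\end{rem}

\section{Hardy inequalities and the operator $\bD$}\label{shardy}

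In this section and the next one, $h$ is a front profile and functions are real valued. For $j\ge1$ we set
$$
\cX^j=\{p\in H^j(\RR_-)\ :\ hp'\in H^j(\RR_-),\ h^2p''\in H^j(\RR_-)\},
$$
with its natural norm. The space $\cX^j(J)$ is defined in the same way on $J=(-R,0)$. The following lemma is a Sobolev version of the Hardy inequalities for $D_\alpha$ in \cite{LM18}.

\begin{lem}\label{lemhardy}
Let $\alpha>1/2$, $j\ge0$ and $\phi\in H^j(J)$. The equation $D_\alpha p=\phi$ has a unique solution in $L^2(J)$, and
$$
\|p\|_{H^j(J)}+\|hp'\|_{H^j(J)}\lesssim\|\phi\|_{H^j(J)} .
$$
For $j\geq 1$, $D_\kappa D_{2\kappa}$ is an isomorphism from $\cX^j(J)$ onto $H^j(J)$.
\end{lem}

\begin{proof}
Uniqueness holds because $h^{-\alpha}\notin L^2(J)$. Write $h(y)=-y\tilde h(y)$, with $\tilde h$ smooth and positive. A solution is
$$
p(y)=-h(y)^{-\alpha}\int_y^0h^{\alpha-1}\phi=-\int_0^1 z^{\alpha-1}\,\frac{\tilde h(zy)^{\alpha-1}}{\tilde h(y)^{\alpha}}\,\phi(zy)\,dz .
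$$
Since $\|\phi(z\,\cdot)\|_{H^j}\le z^{-1/2}\|\phi\|_{H^j}$ and $\alpha>1/2$, this bounds $p$ in $H^j$. The equation then bounds $hp'$. For the last assertion, apply this with $\alpha=\kappa$ and $\alpha=2\kappa$, and use $h\D_y(D_{2\kappa}p)=h^2p''+(2\kappa+1)hh'p'+2\kappa hh''p$.
\end{proof}

Since $h^{-2\kappa}$ is increasing near $0$, we can choose a smooth weight $\omega>0$ with the following properties: $\omega=1$ near $0$, and $\omega h^{-2\kappa}$ is nondecreasing on $\RR_-$ and constant on $(-\infty,-1)$. This weight is bounded from above and from below, and its derivatives are bounded.

\begin{prop}\label{propD}
{\bf i.} If $j\ge1$, $p\in\cX^1$ and $\bD p\in H^{j-1}$, then $p\in\cX^j$ and
\begin{equation}\label{ell}
\|p\|_{\cX^j}\lesssim\|\bD p\|_{H^{j-1}}+\|p\|_{L^2},\qquad \|hp'\|^2_{H^{j-1}}\lesssim\|p\|_{\cX^j}\|p\|_{H^{j-1}} .
\end{equation}

{\bf ii.} There is a constant $C$ such that $\int\omega\,p\,\bD p\ge-C\|p\|^2_{L^2}$ for all $p\in\cX^1$.

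{\bf iii.} For $\lambda$ large, $\bD+\lambda$ is an isomorphism from $\cX^1$ onto $L^2(\RR_-)$.
\end{prop}

\begin{proof}
{\bf i.} On $J=(-2,0)$, the function $Y=D_\kappa D_{2\kappa}p$ satisfies $Y'=\bD p$. Its average against a fixed test function is $O(\|p\|_{L^2})$. Hence $\|Y\|_{H^j(J)}\lesssim\|\bD p\|_{H^{j-1}}+\|p\|_{L^2}$, and Lemma \ref{lemhardy} applies. On $(-\infty,-1)$, the leading coefficient of $\bD$ is bounded from below and the estimate is standard. The second inequality follows from
$$
\int h^2(\D_y^jp)^2=-\int\D_y(h^2\D_y^jp)\,\D_y^{j-1}p .
$$

{\bf ii.} Expanding $\bD$, we find $\omega\bD=a_3\D_y^3+a_2\D_y^2+a_1\D_y+a_0$, with $a_0$ bounded and
$$
a_3=\omega h^2,\quad a_2=3(\kappa+1)\omega hh',\quad a_1=\omega\big((2\kappa^2+3\kappa+1)h'^2+(5\kappa+1)hh''\big).
$$
Integration by parts gives
\begin{align*}
\int\omega p\bD p={}&\int\big(\tfrac32a_3'-a_2\big)p'^2+O(\|p\|_{L^2}^2)\\
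&+\Big[a_3pp''-\tfrac12a_3p'^2+(a_2-a_3')pp'+\tfrac12(a_3''-a_2'+a_1)p^2\Big].
\end{align*}
One has $\frac32a_3'-a_2=\frac32h^{2\kappa+2}(\omega h^{-2\kappa})'\ge0$. The $H^1$ functions $hp'$ and $h^2p''$ vanish at $0$, because $p'$ and $hp''$ are in $L^2$. The bracket at $y=0$ is therefore $\kappa^2h'(0)^2p(0)^2\ge0$, and it vanishes at $-\infty$.

{\bf iii.} On $J=(-R,0)$, Lemma \ref{lemhardy} shows that $\bD:\cX^1(J)\to L^2(J)$ is onto, with a kernel of dimension one. The embedding $\cX^1(J)\subset L^2(J)$ is compact. Thus $\bD+\lambda$, restricted to $\{p(-R)=0\}$, is Fredholm of index zero. On this subspace the endpoint $-R$ contributes $\frac12a_3p'^2\ge0$ to the identity above, so {\bf ii} holds uniformly in $R$. For $\lambda$ large and $\phi\in L^2(\RR_-)$, we thus obtain solutions of $(\bD+\lambda)p_R=\phi$ on $(-R,0)$ that are uniformly bounded in $L^2$. A weak limit solves the equation on $\RR_-$, and the local estimates in the proof of {\bf i} put it in $\cX^1$. Injectivity follows from {\bf ii}.
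\end{proof}

\section{Existence for the front problem}\label{sfront}

\subsection{The linear equation}

Consider
\begin{equation}\label{lin}
a\,\D_tp+\bD p+hb\,\D_yp=\phi\qquad\mbox{on }[0,T]\times\RR_- .
\end{equation}
Here $a$ and $b$ are smooth and bounded with all their derivatives, and $a$ is bounded from below by a positive constant. Multiplying by $\omega p$ and using Proposition \ref{propD}.{\bf ii}, we get
\begin{equation}\label{L2}
\|p(t)\|_{L^2}\le C\Big(\|p(0)\|_{L^2}+\int_0^t\|\phi\|_{L^2}\Big).
\end{equation}
The constant depends only on $h$, on $T$, and on the sup norms of $a$, $1/a$, $\D_ta$, $b$, $\D_yb$.

\begin{prop}\label{proplin}
If $\phi\in C^\infty([0,T];H^\infty)$ is flat, then \eqref{lin} has a flat solution $p\in C^\infty([0,T];H^\infty)$.
\end{prop}

\begin{proof}
We use the following classical result (\cite{Kat70}, \cite[Chapter 5]{Paz83}). Let $\cX$ be densely embedded in a Hilbert space $\mathcal H$, and let $\cA(t):\cX\to\mathcal H$ be bounded operators that are $C^1$ in $t$. Assume that, for some $\lambda_0$, each $\cA(t)+\lambda_0$ with domain $\cX$ is maximal accretive for an equivalent scalar product that is Lipschitz in $t$. Then, for $\psi\in C^1([0,T];\mathcal H)$, the problem $p'+\cA p=\psi$, $p(0)=0$, has a unique solution in $C^1([0,T];\mathcal H)\cap C([0,T];\cX)$.

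Take $\mathcal H=L^2$, $\cX=\cX^1$, $\cA=a^{-1}(\bD+hb\D_y)$, $\psi=\phi/a$, and the scalar product of $L^2(a\omega\,dy)$. An integration by parts gives $|\int\omega hb\,pp'|\lesssim\|p\|_{L^2}^2$. By \eqref{ell}, $hb\D_y$ is $\bD$-bounded with relative bound zero. The hypotheses thus follow from Proposition \ref{propD} and the method of continuity.

We now show that $p$ is smooth in time. After multiplying $p$ by an exponential, we may assume that $\cA(t)$ is invertible. Let $\tilde p$ solve
$$
\tilde p'+(\cA-\cA'\cA^{-1})\tilde p=\psi'-\cA'\cA^{-1}\psi,\qquad\tilde p(0)=0 .
$$
This problem has the same form as the first one, since $\cA'\cA^{-1}$ is bounded on $\mathcal H$ and smooth in $t$. Differentiation shows that $\cA^{-1}(\psi-\tilde p)$ has time derivative $\tilde p$, so this function is $p$. By induction, $p$ is flat and belongs to $C^\infty([0,T];\cX^1)$. The equation and Proposition \ref{propD}.{\bf i} then give $p\in C^\infty([0,T];\cX^j)$ for all $j$.
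\end{proof}

\subsection{Higher order estimates}

Write $q=1+p$. Equation \eqref{eqq} determines all the derivatives $\D_t^jp(0)\in H^\infty$ recursively. By Borel's lemma, they are the Taylor coefficients of some $p^0\in C^\infty([0,1];H^\infty)$.

Let $T\le1$. We call $\bp\in C^\infty([0,T];H^\infty)$ \emph{admissible} if $\bp-p^0$ is flat and $|\bp|\le1/2$. To such a function we associate \eqref{lin} with
\begin{equation}\label{coef}
a=a(1+\bp),\qquad b=h^{\ell-1}G'(1+\bp),\qquad \phi=-\bD1-\ell h^{\ell-1}h'G(1+\bp).
\end{equation}
For $\bp=p$ this is \eqref{eqq}. The function $p^0$ solves \eqref{lin}, \eqref{coef} up to a flat error. By Proposition \ref{proplin}, there is an exact solution $p$ with $p-p^0$ flat. Set
$$
\tn{p(t)}_N=\sum_{j=0}^N\|\D_t^jp(t)\|_{H^{N-j}} .
$$

\begin{prop}\label{propHO}
Let $N\ge4$, and let $\bp$ be admissible with $\tn{\bp}_{N-1}\le M$ on $[0,T]$. There is a constant $C_N(M)$, which depends on $h$ but not on $T$, such that
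$$
\tn{p(t)}_N\le C_N(M)\Big[1+\int_0^t\Big(\tn{p}_N+\big(1+\tn p_{N-1}\big)\tn{\bp}_N\Big)\Big].
$$
\end{prop}

\begin{proof}
The constants below depend on $M$. By the chain rule and $H^1\subset L^\infty$, the space-time derivatives of $a$, $b$, $\phi$ of order $1$ to $N-1$ are bounded in $L^2$, and so is $\phi$. Those of order $N$ are $O(1+\tn\bp_N)$ in $L^2$.

\smallbreak
{\bf Step 1.} Time derivatives. Since $\D_t$ commutes with $\bD$, the function $\D_t^Np$ solves \eqref{lin} with source
$$
\D_t^N\phi-[\D_t^N,a]\D_tp-h[\D_t^N,b]\D_yp .
$$
Each term of the commutators is the product of a derivative of $a$ or $b$ of order $i$ and a derivative of $p$ of order $N+1-i$, where $1\le i\le N$. As $N\ge4$, one of the two orders is at most $N-2$. We put that factor in $L^\infty$. By \eqref{L2}, $\|\D_t^Np(t)\|_{L^2}$ satisfies the required bound. So does $\tn{p(t)}_{N-1}$, which is at most $\tn{p(0)}_{N-1}+\int_0^t\tn p_N$.

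\smallbreak
{\bf Step 2.} Space derivatives. For $j<N$, write
$$
\bD\D_t^jp=-a\D_t^{j+1}p-hb\,\D_y\D_t^jp+\D_t^j\phi-[\D_t^j,a]\D_tp-h[\D_t^j,b]\D_yp ,
$$
and estimate the right-hand side in $H^{N-j-1}$. The commutators now produce products of two derivatives, each of order at most $N-1$ and of total order at most $N$. They are $O(\tn p_{N-1})$. By the second inequality in \eqref{ell}, the term $hb\,\D_y\D_t^jp$ is bounded by $\epsilon\|\D_t^jp\|_{\cX^{N-j}}+C_\epsilon\tn p_{N-1}$ for any $\epsilon>0$. The first inequality in \eqref{ell} then yields
$$
\|\D_t^jp\|_{\cX^{N-j}}\lesssim\|\D_t^{j+1}p\|_{H^{N-j-1}}+\tn p_{N-1}+1 .
$$
A descending induction on $j$, starting from Step 1, finishes the proof.
\end{proof}

\subsection{The iterative scheme and end of the proof of Theorem \ref{theofront}}

Starting from $p^0$, let $p^{i+1}$ be the solution associated with $\bp=p^i$. Put $M=\tn{p^0(0)}_3+1$, and choose $M'$ larger than $C_4(M)$ and $\sup_{[0,1]}\tn{p^0}_4$.

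As long as $\tn{p^{i+1}}_4\le M'$, we have $\tn{p^{i+1}}_3\le M-1+tM'$ and $|p^{i+1}|\lesssim tM'$. Proposition \ref{propHO} and a continuity argument then give $T>0$, independent of $i$, such that all the $p^i$ are admissible on $[0,T]$ and satisfy $\tn{p^i}_3\le M$ and $\tn{p^i}_4\le M'$.

Let $N\ge5$, and suppose that the norms $\tn{p^i}_{N-1}$ are uniformly bounded on $[0,T]$. Then
$$
\tn{p^{i+1}(t)}_N\le C\Big(1+\int_0^t\big(\tn{p^{i+1}}_N+\tn{p^i}_N\big)\Big),
$$
which gives a uniform bound at order $N$ on the same interval. The sequence is therefore bounded in $C^\infty([0,T];H^\infty)$.

The difference $p^{i+1}-p^i$ solves \eqref{lin} with a source that is pointwise $O(|p^i-p^{i-1}|)$. By \eqref{L2}, the sequence converges in $C([0,T];L^2)$. By interpolation, it converges in every norm, to a solution of \eqref{eqq}. The same difference estimate proves uniqueness.

All the constants can be chosen locally uniformly in $h$. If $h$ is replaced by a nearby profile $h_1$, the difference equation acquires a source of size $O(\|h-h_1\|_{H^3})$ in $L^2$. Continuous dependence follows from \eqref{L2} and interpolation.

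Finally, define the Lagrangian velocity by \eqref{vlag}, and let $\Phi-y$ be its time integral. By \eqref{eqq}, $\D_y\Phi=q^{-1/(n+1)}=\eta$. The formulas $X(t)=\Phi(t,0)$ and $f(t,\Phi-X)=h\eta^{-1/k}$ define a solution of \eqref{K} for $x<X(t)$. It is a distributional solution on $\RR$, since $u$ is continuous and $u^n=f^{k+2}$ is $C^2$ across the edge. Conversely, by Section \ref{sreform}, every front solution gives a solution of \eqref{eqq} with $q-1\in C^\infty([0,T];H^\infty)$. This proves Theorem \ref{theofront}. \qed

\section{Relative energy estimates}\label{srel}

From now on the hypotheses are those of Theorem \ref{theomain}. In particular $\ell\ge1$, but $\ell$ need not be an integer. We work in the frame of the compacton, where the equation is
\begin{equation}\label{Kc}
\D_tu+\D_x\mathcal F(u)=0,\qquad\mathcal F(u)=u^m-cu+\D_x^2(u^n),\qquad\mathcal F(U)=0 .
\end{equation}
We fix $g_*\in\cG$ and an integer $N\geq 1$, and set $u_*=U+g_*$.

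\medbreak
\noindent{\bf N.B.} Multiplicative constants may depend on $u_*$ and $N$. They never depend on the weak solution under consideration.

\subsection{An approximate solution}

Define $g_0=g_*$ and
$$
g_{j+1}=-\D_x\D_t^j\Big[\mathcal F\Big(U+\sum_{i\le j}\frac{t^i}{i!}g_i\Big)\Big]_{|t=0},\qquad\bu=U+\sum_{j\le N}\frac{t^j}{j!}g_j .
$$
Since $\mathcal F(U)=0$, each $g_j$ is smooth, supported in $K$ and of mean zero. On some interval $[0,T_N]$, the function $\bu$ is bounded from below on $K$ and equal to $U$ outside $K$, and
\begin{equation}\label{app}
\D_t\bu+\D_x\mathcal F(\bu)=\D_xr .
\end{equation}
Here $r$ is smooth, supported in $K$, and $O(t^N)$ with all its space derivatives.

\subsection{The stability estimate}

Let $u$ be a nonnegative weak solution on $[0,T]$, $T\le T_N$, with datum $U+g$, $g\in\cG$. Set
$$
w=u-\bu,\qquad W(t,x)=\int_{-\infty}^xw(t,\cdot),\qquad e=w^2(u+\bu)^{n-1},
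$$
$$
Z_j=u^j-\bu^j=j\bu^{j-1}w+R_j\qquad(j=m,\ n,\ n+1).
$$
By Taylor's formula, $R_j\approx w^2(u+\bu)^{j-2}$. In particular $R_{n+1}\approx e$. Note also that $\bu^{n-1}w^2\le e$ and $|w|^{n+1}\le e$.

The functions $u^m$ and $u^n$ belong to $L^\infty(0,T;L^1)$. Testing \eqref{Kc} with wide cutoffs shows that the mass is conserved, so $|W|\le\int U$. Moreover
\begin{equation}\label{eqW}
\D_tW-c\D_xW+Z_m+\D_x^2Z_n=-r .
\end{equation}
The relative energy is
$$
\cE=H+\frac c2\|W\|_{L^2}^2,\qquad H=\frac1{n+1}\int R_{n+1}\approx\int e .
$$

\begin{prop}\label{proprel}
For $t\in[0,T]$, one has $\cE(t)\lesssim\cE(0)+t^{2N}$.
\end{prop}

When $g_*=0$ we have $r=0$, and the term $t^{2N}$ is absent.

\begin{proof}
{\bf Step 1.} Put $V=\bu^n$. By \eqref{Uedge}, $V$ is $C^2$ and $\D_x^3V\in L^1$. Since $u^n\in L^2(0,T;H^1_{loc})$, we may use $V$ as a test function in the difference of \eqref{Kc} and \eqref{app}. This gives
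$$
\frac d{dt}\int Vw=\int\big(w\D_tV+(Z_m-cw)\D_xV+Z_n\D_x^3V\big)-\int V\D_xr .
$$
By \eqref{app}, the terms that are linear in $w$ add up to $n\bu^{n-1}w\,\D_xr$. Moreover
$$
H=\frac1{n+1}\int\big(u^{n+1}-\bu^{n+1}\big)-\int Vw,\qquad\frac1{n+1}\frac d{dt}\int\bu^{n+1}=\int V\D_xr .
$$
The energy inequality therefore gives
\begin{equation}\label{eqH}
H(t)\le H(0)-\int_0^t\!\!\int\big(R_m\D_xV+R_n\D_x^3V+n\bu^{n-1}w\,\D_xr\big).
\end{equation}

\smallbreak
{\bf Step 2.} Let $b=b_0\big((x+ct)/\rho\big)$, where $b_0$ is a cutoff with $0\le b_0\le1$ and $b_0=1$ near $0$, and $\rho$ is large. We have $W\in L^2(0,T;H^1_{loc})$ and $\D_tW\in L^2(0,T;H^{-1}_{loc})$, so we may multiply \eqref{eqW} by $bW$:
$$
\frac12\frac d{dt}\int bW^2=-\int bW(Z_m+r)+\int bw\,\D_xZ_n-\int\big(W\D_x^2b+w\D_xb\big)Z_n .
$$
The last integral is $O(1/\rho)$. Since $u\D_xu^n=\frac n{n+1}\D_xu^{n+1}$, and $b=1$ on the support of $\bu$,
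$$
\int bw\,\D_xZ_n=O(1/\rho)+\int\D_x\bu\,\big(u^n-n\bu^{n-1}u\big)=O(1/\rho)+\int R_n\D_x\bu .
$$
The integral $\int|WZ_m|$ is bounded. Letting $\rho\to\infty$, we find that $W\in L^\infty(0,T;L^2)$ and
\begin{equation}\label{eqW2}
\frac12\|W(t)\|^2_{L^2}=\frac12\|W(0)\|^2_{L^2}+\int_0^t\!\!\int\big(R_n\D_x\bu-WZ_m-Wr\big).
\end{equation}

\smallbreak
{\bf Step 3.} We add \eqref{eqH} to $c$ times \eqref{eqW2}. The terms that are singular at the edges cancel. Indeed, outside $K$, \eqref{Uedge} and $\ell\ge1$ give
$$
|\D_x^3V-c\D_x\bu|=|(U^m)'|\lesssim\bu,\qquad|\D_xV|\lesssim\bu^{\,n+1-m};
$$
the second bound on $I$ reads $d^{k+1}\lesssim d^{k+2-\ell}$. Both bounds are trivial on $K$. Since $m\le n+1$, we obtain
$$
R_n|\D_x^3V-c\D_x\bu|+R_m|\D_xV|\lesssim e .
$$
Next, since $\frac{n+1}2\le m\le n+1$,
$$
|Z_m|\lesssim\bu^{m-1}|w|+|w|^m\lesssim e^{1/2}+e .
$$
As $W$ is bounded, this gives $\int|WZ_m|\lesssim\cE$. The terms containing $r$ are $O(t^N\cE^{1/2})$. Gronwall's lemma concludes the proof.
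\end{proof}

\subsection{The nonlinear remainders}

\begin{lem}\label{lemrem}
There is $\gamma=\gamma(m,n)>0$ such that, if $\cE(t)\lesssim\eps^2$ with $\eps\le1$, then
$$
\int_{|x|\le L+2}(R_m+R_n)(t)\lesssim\eps^{1+\gamma}.
$$
\end{lem}

\begin{proof}
Since $|w|\le u+\bu$, we have $R_j\lesssim e^{j/(n+1)}$ for $j=m,n$. H\"older's inequality bounds the integral of $R_j$ by $\eps^{2j/(n+1)}$. This is enough unless $j=m=(n+1)/2$. In that case, let $0<\rho<1$ and split the domain into three parts.

The part $\{d\le\rho\}$ contributes $O(\rho^{1/2}\eps)$.

On $I\cap\{d>\rho\}$, we have $R_m\lesssim\bu^{\,m-n-1}e\lesssim\rho^{-k(n+1)}e$. This part contributes $O(\rho^{-k(n+1)}\eps^2)$.

On the remaining set $E$, we have $R_m=u^m$. Take a cutoff $\zeta\ge0$ supported outside $I$, with $\zeta=1$ on $E$ and $\|\zeta'\|_{L^2}\lesssim\rho^{-1/2}$. Then
$$
\int_Eu\le\int w\zeta=-\int W\zeta'\lesssim\rho^{-1/2}\eps,\qquad\int_Eu^{n+1}\lesssim\eps^2 .
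$$
By interpolation, $\int_Eu^m\lesssim\rho^{-1/2}\eps^{2-\vartheta}$, where $\vartheta=(n+1-m)/n<1$.

It remains to take for $\rho$ a small positive power of $\eps$.
\end{proof}

\section{The dual problem and its regular singularities}\label{sode}

\subsection{The ODE in the mass variable}

Let $s=\int_{-L}^xu_*\in(0,M)$, where $M=\int U$. Put $\nu=\min(s,M-s)$ and $\sigma=1/\kappa\in(0,1)$. By \eqref{Uedge}, $d\approx\nu^\sigma$ and $u_*\approx\nu^{1-\sigma}$.

In this section, primes on $Q$, $B$ and $\omega$ denote derivatives in $s$. For $\lambda\in\mathbb C$, consider
\begin{equation}\label{ode}
Q'''+BQ'=\lambda AQ,\qquad A=\frac1n\,u_*^{-n-2},\qquad B=\frac{m-1}n\,u_*^{m-n-2}.
\end{equation}
Its leading part is the operator $\bD$ of Section \ref{sreform}, written as in Remark \ref{remind}. The coefficients are smooth on $(0,M)$. Since $\ell\ge1$, they satisfy
\begin{equation}\label{AB}
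A\approx\nu^{\sigma-3},\qquad|B|\lesssim\nu A,\qquad|B'|\lesssim A .
\end{equation}

We regard $\Theta=Q'$ as a function of $x\in I$. In terms of $x$, \eqref{ode} reads
$$
\lambda Q=nu_*^n\D_x^2\Theta-\D_x(u_*^n)\,\D_x\Theta+(m-1)u_*^m\Theta .
$$
Differentiating and dividing by $u_*$, we obtain
\begin{equation}\label{dual}
\D_xP=\lambda\Theta+v_*\D_x\Theta,\qquad P:=mu_*^{m-1}\Theta+nu_*^{n-1}\D_x^2\Theta,
\end{equation}
where $v_*=v[u_*]$ is the velocity \eqref{vel}. Note that $v_*-c$ is smooth and supported in $K$. Up to this difference, \eqref{dual} says that $e^{-\lambda t}\Theta$ solves the adjoint of the linearization of \eqref{eqW} at $u_*$.

\begin{prop}\label{propode}
There are $\Lambda_0\ge1$ and $\beta=\beta(n)>0$ with the following property. For $\re\lambda\ge\Lambda_0$, there is a solution $\Theta_\lambda$ of \eqref{dual}, real if $\lambda$ is real, such that:

{\bf i.} $\Theta_\lambda(-L)=1$ and $|\Theta_\lambda|+|\D_x\Theta_\lambda|+d\,|\D_x^2\Theta_\lambda|\lesssim|\lambda|^\beta$ on $I$.

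{\bf ii.} If $\lambda=\tau^{3/5}+i\tau$ with $\tau$ large, then $\|\Theta_\lambda\|_{L^2(K)}\gtrsim\tau^{-\beta}$.

{\bf iii.} Let $\cN_\lambda=|\lambda|^{-1/3}\|\Theta_\lambda\|_{L^2(K)}$. Then $\|\Theta_\lambda\|_{H^2(K)}\lesssim|\lambda|\,\cN_\lambda$, and there is a real function $W_\lambda\in C^\infty(\RR)$, supported in $K$, with
$$
\|W_\lambda\|_{H^1}<1,\qquad\|W_\lambda\|_{C^j}\le C_j|\lambda|^j,\qquad\Big|\int W_\lambda\Theta_\lambda\Big|\gtrsim\cN_\lambda .
$$
\end{prop}

The proof uses two lemmas, one near the edges and one away from them. Define $s_0$ by $|\lambda|s_0^\sigma=\delta_0$, where $\delta_0$ is a small constant fixed in the first lemma. We assume that $|\lambda|$ is large.

\subsection{Local analysis}

\begin{lem}\label{lemedge}
The solutions of \eqref{ode} with $Q'$ bounded near $0$ and $Q(0)=0$ form a space of dimension two. With $S=|Q'(s_0)|+s_0|Q''(s_0)|$, they satisfy on $(0,s_0]$
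$$
|Q'|\le2S,\qquad|Q''|\lesssim|\lambda|s^{\sigma-1}S,\qquad|Q'''|\lesssim|\lambda|s^{\sigma-2}S .
$$
The same holds at the endpoint $M$.
\end{lem}

\begin{proof}
With $Q(s)=\int_0^sQ'$, the equation is equivalent to
$$
Q'(s)=Q'(s_0)+(s-s_0)Q''(s_0)+\int_s^{s_0}(z-s)\big(\lambda AQ-BQ'\big)(z)\,dz .
$$
By \eqref{AB}, $|\lambda AQ-BQ'|(z)\lesssim|\lambda|z^{\sigma-2}\|Q'\|_{L^\infty}$. The integral operator thus has norm $O(|\lambda|s_0^\sigma)$ on $L^\infty(0,s_0)$, and this is at most $1/2$ if $\delta_0$ is small. Hence the two numbers $Q'(s_0)$ and $Q''(s_0)$ parametrize the solutions, and $|Q'|\le2S$. The bound on $Q'''$ follows from the equation. The bound on $Q''$ follows by integration, since $1/s_0\lesssim|\lambda|s^{\sigma-1}$ for $s\le s_0$.
\end{proof}

For $\nu(s)\ge s_0$, introduce the local wavelength
$$
\varrho=\varrho(s)=\tfrac14\,\nu\,(1+|\lambda|\nu^\sigma)^{-1/3}\approx(|\lambda|A)^{-1/3}.
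$$
One has $\varrho\gtrsim s_0$, and $\varrho(s_0)\approx s_0$.

\begin{lem}\label{lemloc}
Let $\nu(s)\ge s_0$ and $\tilde J=[s-\varrho,s+\varrho]$. Let $J\subset\tilde J$ be an interval of length at least $\varrho/4$. Every solution of \eqref{ode} satisfies
$$
\sup_{\tilde J}\sum_{j\le3}\varrho^j|\D_s^jQ|\ \approx\ \varrho^{-1/2}\|Q\|_{L^2(J)}\ \approx\ \varrho^{1/2}\|Q'\|_{L^2(J)} .
$$
\end{lem}

\begin{proof}
Rescale so that $\varrho=1$. The equation becomes $Q'''+\tilde BQ'=e^{i\arg\lambda}\tilde AQ$, with $\tilde A\approx1$ and $|\tilde B|\lesssim1$. Interpolation on $J$ and Gronwall's lemma on $\tilde J$ give the first equivalence.

For the second one, integrate the equation against a fixed bump function $\zeta\ge0$ supported in $J$:
$$
\Big|\int\tilde A\zeta Q\Big|=\Big|\int(\zeta''+\tilde B\zeta)Q'\Big|\lesssim\|Q'\|_{L^2(J)} .
$$
Thus a weighted average of $Q$ is controlled by $\|Q'\|_{L^2(J)}$, and Poincar\'e's inequality gives $\|Q\|_{L^2(J)}\lesssim\|Q'\|_{L^2(J)}$. The converse is contained in the first equivalence.
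\end{proof}

\subsection{Proof of Proposition \ref{propode}}

{\bf Step 1.} Existence. The solutions of \eqref{ode} on $(0,M)$ form a space of dimension three. Lemma \ref{lemedge} selects a plane at each endpoint. These two planes meet, so there is a nonzero solution with $Q'$ bounded and $Q(0)=Q(M)=0$. It can be taken real when $\lambda$ is real.

Let $\Lambda=\re\lambda$. The flux
$$
\mathcal J=\re(\bar QQ'')-\tfrac12|Q'|^2+\tfrac12B|Q|^2=\tfrac12(|Q|^2)''-\tfrac32|Q'|^2+\tfrac12B|Q|^2
$$
satisfies
\begin{equation}\label{flux}
\D_s\mathcal J=\big(\Lambda A+\tfrac12B'\big)|Q|^2 .
\end{equation}
By Lemma \ref{lemedge}, $Q'$ is continuous on $[0,M]$ and $\mathcal J=-\frac12|Q'|^2$ at both endpoints. For $\Lambda\ge\Lambda_0$, \eqref{AB} then gives
$$
|Q'(0)|^2-|Q'(M)|^2=\int_0^M(2\Lambda A+B')|Q|^2\ge\int_0^MA|Q|^2 .
$$
Hence $Q'(0)\ne0$. We normalize $Q'(0)=1$, so that $\|Q\|_{L^2(0,M)}\lesssim1$, and we set $\Theta_\lambda=Q'$.

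\smallbreak
{\bf Step 2.} Upper bounds. Recall that $\varrho\gtrsim s_0\approx|\lambda|^{-\kappa}$. By Lemma \ref{lemloc}, $Q'$, $Q''$ and $Q'''$ are bounded by a fixed power of $|\lambda|$ where $\nu\ge s_0$. Lemma \ref{lemedge} covers the rest of the interval. Now
$$
\D_x\Theta=u_*Q'',\qquad\D_x^2\Theta=u_*^2Q'''+(\D_xu_*)Q'',
$$
with $u_*\approx\nu^{1-\sigma}$, $|\D_xu_*|\lesssim u_*/d$ and $d\approx\nu^\sigma$. This proves {\bf i}.

\smallbreak
{\bf Step 3.} The lower bound. Let $\lambda=\tau^{3/5}+i\tau$, and let $[s_1,s_2]$ be the image of $K$. Take $\omega(s)=s\chi(s)$, where $\chi$ is smooth, equal to $1$ on $[0,s_1]$ and supported in $[0,s_2)$. Multiply \eqref{flux} by $\omega$ and integrate by parts. There are no boundary terms, and we get
$$
\frac32\int\omega'|Q'|^2-\frac12\int\omega'''|Q|^2=\int\Big(\Lambda\omega A+\frac12(\omega B)'\Big)|Q|^2 .
$$
On $[s_1,s_2]$, Lemma \ref{lemloc} gives $\Lambda\int|Q|^2\lesssim\Lambda\tau^{-2/3}\int|Q'|^2$, and $\Lambda\tau^{-2/3}=\tau^{-1/15}$. On $[0,s_1]$ we have $\omega'=1$ and $\omega'''=0$. Using \eqref{AB}, we deduce
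$$
\int_0^{s_1}|Q'|^2\lesssim\int_{s_1}^{s_2}|Q'|^2+\Lambda\int_0^{s_1}s^{\sigma-2}|Q|^2 .
$$
We split the last integral at $s_0$. By the classical Hardy inequality,
$$
\Lambda\int_0^{s_0}s^{\sigma-2}|Q|^2\le4\Lambda s_0^\sigma\int_0^{s_0}|Q'|^2\lesssim\tau^{-2/5}\int_0^{s_0}|Q'|^2 .
$$
For $s\ge s_0$, we have $\Lambda s^{\sigma-2}\varrho^2\approx\Lambda s^\sigma(\tau s^\sigma)^{-2/3}\lesssim\tau^{-1/15}$. Covering $[s_0,s_1]$ by intervals as in Lemma \ref{lemloc}, with bounded overlap, we obtain
$$
\Lambda\int_{s_0}^{s_1}s^{\sigma-2}|Q|^2\lesssim\tau^{-1/15}\int_0^{s_2}|Q'|^2 .
$$
For $\tau$ large, it follows that $\int_0^{s_1}|Q'|^2\lesssim\int_{s_1}^{s_2}|Q'|^2$.

On the other hand, Lemma \ref{lemedge} and Lemma \ref{lemloc} at $s=s_0$ give
$$
1=|Q'(0)|\le2S\lesssim s_0^{-1/2}\|Q'\|_{L^2(0,s_1)} .
$$
Therefore $\|\Theta_\lambda\|_{L^2(K)}\gtrsim s_0^{1/2}$, which proves {\bf ii}.

\smallbreak
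{\bf Step 4.} Near $K$, the change of variables $x\mapsto s$ is smooth and $\varrho\approx|\lambda|^{-1/3}$. By Lemma \ref{lemloc} and by differentiating \eqref{ode},
$$
\|\Theta_\lambda\|_{H^j(K)}\lesssim|\lambda|^{j/3}\|\Theta_\lambda\|_{L^2(K)},\qquad\|\Theta_\lambda\|_{C^j(K)}\lesssim|\lambda|^{j/3+1/6}\|\Theta_\lambda\|_{L^2(K)} .
$$
Let $0\le\zeta\le1$ be a cutoff supported in $K$, equal to $1$ except in two layers of mass $\varrho/2$ at the ends of $K$, with $|\D_x^j\zeta|\lesssim|\lambda|^{j/3}$. By Lemma \ref{lemloc}, the $L^2$ norm of $\Theta_\lambda$ in each layer is controlled by its norm on an adjacent interval. Hence $\int\zeta|\Theta_\lambda|^2\gtrsim\|\Theta_\lambda\|^2_{L^2(K)}$.

Let $Y$ be the real or the imaginary part of $\Theta_\lambda$, chosen so that $\int\zeta Y^2\ge\frac12\int\zeta|\Theta_\lambda|^2$. For a small constant $c_1>0$, the function
$$
W_\lambda=\frac{c_1\,\zeta Y}{|\lambda|^{1/3}\|\Theta_\lambda\|_{L^2(K)}}
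$$
has the properties required in {\bf iii}. \qed

\section{End of the proof of Theorem \ref{theomain}}\label{send}

Fix $T_0>0$, $g_*\in\cG$ and an integer $j_0$. We construct a nonempty open subset of $\cG$ that is disjoint from $\cS_{T_0}$ and contains a point arbitrarily close to $g_*$ in $C^{j_0}$. This shows that $\cS_{T_0}$ is nowhere dense. The second assertion of the theorem then follows from Baire's theorem, applied to the sets $\cS_{1/j}$.

\subsection{Choice of the parameters}

For $\tau$ large, set
$$
\Lambda=\tau^{3/5},\qquad\lambda_1=\Lambda+i\tau,\qquad\lambda_2=\Lambda,\qquad T=(2\beta+2)\frac{\log\tau}{\Lambda},
$$
and $\cN=\max(\cN_{\lambda_1},\cN_{\lambda_2})$. By Proposition \ref{propode}.{\bf ii},
\begin{equation}\label{lower}
\cN\gtrsim\tau^{-\beta-1}.
\end{equation}
Set also $\delta=\tau^{-b_1}$ and $\eps=\tau^{-b_2}$. The constants $b_1$, $b_2$ and $N$ will be chosen below, in this order and independently of $\tau$, with $T^N\le\eps$. We let $\tau\to\infty$ last. In particular $T\le\min(T_0,T_N,\tau^{-1/2},1/(c+1))$.

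Suppose that $g\in\cS_{T_0}$, and that $W(0)=\int_{-\infty}^x(g-g_*)$ satisfies
\begin{equation}\label{small}
\|W(0)\|_{H^1}<\eps,\qquad\|g-g_*\|_{L^\infty}<1 .
\end{equation}
Let $u$ be a corresponding weak solution. By Proposition \ref{proprel}, $\cE(t)\lesssim\eps^2$ on $[0,T]$.

\subsection{The duality identity}

Let $\lambda\in\{\lambda_1,\lambda_2\}$. We extend $\Theta=\Theta_\lambda$ continuously to $\RR$ by solving $\lambda\Theta+c\D_x\Theta=0$ outside $I$:
$$
\Theta(x)=\Theta(\pm L)\,e^{-\lambda(x\mp L)/c}\qquad\mbox{for }\pm x\ge L .
$$
Let $0\le\chi\le1$ be a cutoff equal to $1$ on $[-L,L+1]$ and supported in $[-L-T,L+2]$, with $|\D_x^j\chi|\lesssim T^{-j}$. Set
$$
\theta_\lambda(t,x)=\chi(x+ct)\,e^{-\lambda t}\,\Theta(x).
$$
For $t\in[0,T]$, the cutoff equals $1$ on $I$. On its support, $x\ge-L-(c+1)T$, and $e^{\Lambda T}=\tau^{2\beta+2}$. Consequently $\Theta$, $\D_x\Theta$, $d\,\D_x^2\Theta$ and the first two derivatives of $\chi$ are bounded there by a fixed power of $\tau$.

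\begin{prop}\label{propdual}
The constants $b_1$, $b_2$, $N$ can be chosen, with $b_2>j_0+1$, in such a way that
$$
\int W(T)\,\theta_\lambda(T)=\int W(0)\,\Theta_\lambda+o(\eps\cN)\qquad\mbox{as }\tau\to\infty,
$$
for $\lambda\in\{\lambda_1,\lambda_2\}$, uniformly with respect to $g$ and $u$.
\end{prop}

\begin{proof}
For $\theta$ smooth and compactly supported, \eqref{eqW} gives
\begin{equation}\label{test}
\Big[\int W\theta\Big]_0^T=\int_0^T\cL(\theta)\,dt-\int_0^T\!\!\int\big(R_m\theta+R_n\D_x^2\theta+r\theta\big),
\end{equation}
where
$$
\cL(\theta)=\int W(\D_t\theta-c\D_x\theta)-\int_Iw\big(m\bu^{m-1}\theta+n\bu^{n-1}\D_x^2\theta\big).
$$
On $I$ we have $\bu^{m-1}\lesssim\bu^{(n-1)/2}\approx d$. Hence
\begin{equation}\label{boundL}
|\cL(\theta)|\lesssim\eps\big(\|\D_t\theta-c\D_x\theta\|_{L^2}+\|\theta\|_{L^2}+\|d\,\D_x^2\theta\|_{L^2(I)}\big).
\end{equation}
In particular $\cL(\theta_\lambda)$ is well defined.

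\smallbreak
{\bf Step 1.} The linear term. Outside $I$, $(\D_t-c\D_x)\theta_\lambda=0$. The function $P$ in \eqref{dual} is Lipschitz on $I$ and vanishes at $\pm L$, by Proposition \ref{propode}.{\bf i}. Therefore $-\int_IwP=\int_IW\D_xP$. Using \eqref{dual}, and the fact that $\bu=u_*$ outside $K$, we find
\begin{align*}
e^{\lambda t}\cL(\theta_\lambda)={}&\int_KW(v_*-c)\D_x\Theta\\
&-\int_Kw\Big(m(\bu^{m-1}-u_*^{m-1})\Theta+n(\bu^{n-1}-u_*^{n-1})\D_x^2\Theta\Big).
\end{align*}
Since $\bu$ is bounded from below on $K$, we have $\|W\|_{H^1(K)}\lesssim\eps$. We integrate by parts in the first term, and use $\bu-u_*=O(t)$ in the second:
$$
|\cL(\theta_\lambda)|\lesssim\eps\,e^{-\Lambda t}\big(\|\Theta\|_{L^2(K)}+t\|\Theta\|_{H^2(K)}\big).
$$
By Proposition \ref{propode}.{\bf iii},
\begin{equation}\label{err1}
\int_0^T|\cL(\theta_\lambda)|\,dt\lesssim\eps\Big(\frac{|\lambda|^{1/3}}{\Lambda}+\frac{|\lambda|}{\Lambda^2}\Big)\cN_\lambda\lesssim\tau^{-1/5}\eps\cN .
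\end{equation}

\smallbreak
{\bf Step 2.} Regularization. Let $0\le\zeta_\delta\le1$ be smooth, equal to $0$ where $d\le\delta$ and to $1$ where $d\ge2\delta$, with $|\zeta_\delta'|\lesssim1/\delta$. Define
$$
\Theta^\delta(x)=\Theta(0)+\int_0^x\zeta_\delta\,\D_x\Theta,\qquad\theta^\delta=\chi(x+ct)e^{-\lambda t}\Theta^\delta .
$$
Then $\theta^\delta$ is smooth and supported in $|x|\le L+2$. There is an exponent $\beta_1$, which depends only on $n$ and $c$, such that the difference $\Xi=\theta^\delta-\theta_\lambda$ satisfies
$$
\|\Xi\|_{L^2}+\|\D_t\Xi-c\D_x\Xi\|_{L^2}+\|d\,\D_x^2\Xi\|_{L^2(I)}\lesssim\tau^{\beta_1}\delta^{1/2},
$$
and such that $|\theta^\delta|+\delta|\D_x^2\theta^\delta|\lesssim\tau^{\beta_1}$.

We apply \eqref{test} to $\theta^\delta$. We bound $\cL(\Xi)$ by \eqref{boundL}, and the remainders by Lemma \ref{lemrem}. Since $W(0)$ is supported in $K$, we obtain with \eqref{err1}
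\begin{align*}
&\Big|\int W(T)\theta_\lambda(T)-\int W(0)\Theta_\lambda\Big|\\
&\qquad\lesssim\tau^{-1/5}\eps\cN+\tau^{\beta_1}\big(\delta^{1/2}\eps+\delta^{-1}\eps^{1+\gamma}+T^N\big).
\end{align*}

\smallbreak
{\bf Step 3.} Let $b_0=\beta_1+\beta+2$. Take $b_1=2b_0$. Then take $b_2>j_0+1$ with $\gamma b_2\ge b_0+b_1$, and finally $N\ge2(b_0+b_2)$. The last term above is then $O(\eps\tau^{-\beta-2})$, which is $o(\eps\cN)$ by \eqref{lower}.
\end{proof}

\subsection{The sign condition and conclusion}

We split $\int W(T)\theta_\lambda(T)$ at the trailing edge. For $x>-L$, we have $|\theta_\lambda(T)|\lesssim e^{-\Lambda T}\tau^\beta=\tau^{-\beta-2}$ on a bounded set. This part of the integral is $o(\eps\cN)$.

For $x<-L$, we have $\bu=0$, and therefore
$$
W(T,x)=\int_{-\infty}^xu(T,\cdot)\ge0 .
$$
In the same region $|\theta_{\lambda_1}|=\theta_{\lambda_2}$, because $\Theta_{\lambda_1}(-L)=\Theta_{\lambda_2}(-L)=1$ and $\re\lambda_1=\lambda_2$. Hence
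$$
\Big|\int_{x<-L}W(T)\theta_{\lambda_1}(T)\Big|\le\int_{x<-L}W(T)\theta_{\lambda_2}(T).
$$
By Proposition \ref{propdual}, every $g\in\cS_{T_0}$ that satisfies \eqref{small} must also satisfy
\begin{equation}\label{nec}
\Big|\int W(0)\Theta_{\lambda_1}\Big|-\int W(0)\Theta_{\lambda_2}\le o(\eps\cN),
\end{equation}
where the right-hand side does not depend on $g$.

Now let $\lambda\in\{\lambda_1,\lambda_2\}$ be such that $\cN_\lambda=\cN$. Let $W_\tau=\pm W_\lambda$, with the sign chosen so that $\int W_\tau\Theta_{\lambda_2}\le0$, and set
$$
g_\tau=g_*+\eps\,\D_xW_\tau .
$$
Since $b_2>j_0+1$, we have $g_\tau\to g_*$ in $C^{j_0}$. For $\tau$ large, $g_\tau$ belongs to $\cG$ and satisfies \eqref{small}, with $W(0)=\eps W_\tau$. For $g=g_\tau$, the left-hand side of \eqref{nec} equals
$$
\eps\Big|\int W_\tau\Theta_{\lambda_1}\Big|+\eps\Big|\int W_\tau\Theta_{\lambda_2}\Big|\gtrsim\eps\cN .
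$$
So \eqref{nec} fails when $\tau$ is large. For fixed $\tau$, both \eqref{small} and the failure of \eqref{nec} are open conditions on $g$. A whole neighborhood of $g_\tau$ is therefore disjoint from $\cS_{T_0}$, and Theorem \ref{theomain} is proved. \qed

\begin{thebibliography}{ASWY12}

\bibitem[AAW19]{AAW19} T. Akhunov, D. M. Ambrose and J. D. Wright. Well-posedness of fully nonlinear KdV-type evolution equations. {\em Nonlinearity}, 32:2914--2954, 2019.

\bibitem[ASWY12]{ASWY12} D. M. Ambrose, G. Simpson, J. D. Wright and D. G. Yang. Ill-posedness of degenerate dispersive equations. {\em Nonlinearity}, 25:2655--2680, 2012.

\bibitem[AW10]{AW10} D. M. Ambrose and J. D. Wright. Preservation of support and positivity for solutions of degenerate evolution equations. {\em Nonlinearity}, 23:607--620, 2010.

\bibitem[CKS92]{CKS92} W. Craig, T. Kappeler and W. Strauss. Gain of regularity for equations of KdV type. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 9:147--186, 1992.

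\bibitem[Daf79]{Daf79} C. M. Dafermos. The second law of thermodynamics and stability. {\em Arch. Rational Mech. Anal.}, 70:167--179, 1979.

\bibitem[GHM19]{GHM19} P. Germain, B. Harrop-Griffiths and J. L. Marzuola. Existence and uniqueness of solutions for a quasilinear KdV equation with degenerate dispersion. {\em Comm. Pure Appl. Math.}, 72:2449--2484, 2019.

\bibitem[Hym26]{Hym26} J. M. Hyman. What remains when integrability fails? Mathematical structure in the $K(m,m)$ compacton equations. {\em arXiv:2610.17489}, 2026.

\bibitem[JO23]{JO23} I.-J. Jeong and S.-J. Oh. Illposedness for dispersive equations: degenerate dispersion and Takeuchi-Mizohata condition. {\em arXiv:2308.15408}, 2023.

\bibitem[Kat70]{Kat70} T. Kato. Linear evolution equations of ``hyperbolic'' type. {\em J. Fac. Sci. Univ. Tokyo Sect. I}, 17:241--258, 1970.

\bibitem[Kat83]{Kat83} T. Kato. On the Cauchy problem for the (generalized) Korteweg-de Vries equation. {\em Adv. Math. Suppl. Stud.}, 8:93--128, 1983.

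\bibitem[LM18]{LM18} D. Lannes and G. M\'etivier. The shoreline problem for the one-dimensional shallow water and Green-Naghdi equations. {\em J. \'Ec. polytech. Math.}, 5:455--518, 2018.

\bibitem[Paz83]{Paz83} A. Pazy. {\em Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, 1983.

\bibitem[RH93]{RH93} P. Rosenau and J. M. Hyman. Compactons: solitons with finite wavelength. {\em Phys. Rev. Lett.}, 70:564--567, 1993.

\bibitem[Ros96]{Ros96} P. Rosenau. On solitons, compactons, and Lagrange maps. {\em Phys. Lett. A}, 211:265--275, 1996.

\bibitem[Rosi97]{Rosier} L. Rosier. Exact boundary controllability for the Korteweg-de Vries equation on a bounded domain. {\em ESAIM Control Optim. Calc. Var.}, 2:33--55, 1997.

\bibitem[RZ18]{RZ18} P. Rosenau and A. Zilburg. Compactons. {\em J. Phys. A}, 51:343001, 2018.

\bibitem[Vil26]{Vil26} F. R. Villatoro. Edge-cusped compactons from gradient-power nonlinear dispersion: exact transitions and singular spectral structure. {\em arXiv:2610.00552}, 2026.

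\bibitem[ZR18]{ZR18} A. Zilburg and P. Rosenau. Loss of regularity in the $K(m,n)$ equations. {\em Nonlinearity}, 31:2651--2665, 2018.

\end{thebibliography}

\end{document}
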